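\documentclass{amsart}
\usepackage{amsmath, amssymb, enumerate}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[On-Line Alternating Selection]{Optimal On-Line Selection of an Alternating Subsequence: Exact Variance, Sharp Large Deviations, and Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arlotto and Steele proved that the length of the alternating subsequence chosen by the optimal on-line policy from $n$ independent observations is asymptotically normal, and they asked for a closed form for the limiting variance. We show that it equals $11-8\sqrt2+\log(1+\sqrt2)/\sqrt2$. We also find the probability of exactly $m$ selections, with relative error $O(1/n)$ and an explicit rate function, for $m/n$ in any compact subset of $(0,1)$. Finally, we extend the central limit theorem to every policy whose mean is within $o(\sqrt n)$ of the optimum, and we show that no policy has a better limiting distribution.
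\end{abstract}

\maketitle

\section{Introduction}

Independent random variables $X_1,X_2,\ldots,X_n$ with a common continuous distribution are revealed one at a time, and each must be kept or discarded on the spot. The values that are kept must alternate:
$$
X_{i_1}<X_{i_2}>X_{i_3}<\cdots .
$$
A \emph{feasible policy} is a choice of such indices $i_1<i_2<\cdots$ that are stopping times for $\F_i=\sigma\{X_1,\ldots,X_i\}$. We write $\Pi$ for the class of feasible policies, $A^o_n(\pi)$ for the number of values that $\pi$ keeps by time $n$, and $\pi_n^*$ for the policy that maximizes $\E[A_n^o(\pi)]$.

With $\mu=2-\sqrt2$, \citet{ACSS} showed that $\E[A_n^o(\pi_n^*)]=\mu n+O(1)$, and \citet{AS14} proved that
\begin{equation}\label{eq:oldCLT}
\frac{A_n^o(\pi_n^*)-\mu n}{\sqrt n}\Longrightarrow N(0,\sigma^2)
\end{equation}
for some $0<\sigma^2<\infty$. Their simulations gave $\sigma^2\approx0.3096$ with a standard error of about $0.0006$, and they posed the problem of finding $\sigma^2$ in closed form. Our first theorem solves this problem and gives the exact order of the error in \eqref{eq:oldCLT}. As usual, $\Phi$ is the standard normal distribution function.

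\begin{theorem}[Exact Variance and Rate of Convergence]\label{th:variance}
The constant in \eqref{eq:oldCLT} is
\begin{equation}\label{eq:sigma}
\sigma^2=11-8\sqrt2+\frac{\log(1+\sqrt2)}{\sqrt2}=0.309516\ldots .
\end{equation}
There are constants $c_1$, $c_2$, and $0<\rho<1$ such that
$$
\E[A_n^o(\pi_n^*)]=\mu n+c_1+O(\rho^n)\quad\text{and}\quad
\Var[A_n^o(\pi_n^*)]=\sigma^2n+c_2+O(\rho^n),
$$
and there is a constant $C$ such that, for all $n\ge1$,
\begin{equation}\label{eq:BE}
\frac1{C\sqrt n}\le\sup_x\Big|\P\big(A_n^o(\pi_n^*)\le\mu n+x\sigma\sqrt n\big)-\Phi(x)\Big|\le\frac C{\sqrt n}.
\end{equation}
\end{theorem}

Formula \eqref{eq:sigma} comes from an equation that governs the distribution far outside of the central limit range. To state it, we define for $|s|<1$ the series
\begin{equation}\label{eq:W}
W_z(s)=\sum_{j=0}^\infty\frac{s^j}{j!}\prod_{i=0}^{j-1}\big(i+(-1)^iz\big)=1+zs+\frac{z(1-z)}{2}s^2+\cdots .
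\end{equation}
For $z>0$, we let $\tau(z)$ be the smallest root in $(0,1)$ of
\begin{equation}\label{eq:root}
(1+\tau)\,W_z(-\tau)=\sqrt2\,z\,\tau\,W_z(\tau),
\end{equation}
which exists by Lemma \ref{lm:root}, and we set
\begin{equation}\label{eq:lambda}
\lambda(z)=\frac12+\frac{\sqrt2-1}{2\tau(z)}\qquad\text{and}\qquad\Lambda(t)=\log\lambda(e^t).
\end{equation}

\begin{theorem}[Sharp Asymptotics for Every Selection Rate]\label{th:local}
The function $\Lambda$ is real analytic, $\Lambda''>0$, and for each $x\in(0,1)$ there is a unique $t_x$ with $\Lambda'(t_x)=x$. Set $I(x)=xt_x-\Lambda(t_x)$. There is a positive analytic function $\Psi$ on $(0,\infty)$ with $\Psi(1)=1$ such that
$$
\P\big(A_n^o(\pi_n^*)=m\big)=\frac{\Psi(e^{t_x})}{\sqrt{2\pi n\Lambda''(t_x)}}\;e^{-nI(x)}\,\big\{1+O(1/n)\big\},\qquad x=m/n,
$$
uniformly over integers $m$ for which $m/n$ lies in a fixed compact subset of $(0,1)$.
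\end{theorem}

The last theorem takes the normal limit beyond $\pi_n^*$. The policies that it covers may use the past in any way at all.

\begin{theorem}[Universality and Optimality in Distribution]\label{th:universal}
Let $\sigma^2$ be given by \eqref{eq:sigma}.
\begin{enumerate}[\rm (i)]
\item If $\pi_n\in\Pi$ and $\E[A_n^o(\pi_n)]=\mu n+o(\sqrt n)$, then
$$
\frac{A_n^o(\pi_n)-\mu n}{\sqrt n}\Longrightarrow N(0,\sigma^2).
$$
This becomes false if $o(\sqrt n)$ is replaced by $O(\sqrt n)$.
\item For every real $x$, one has
$$
\lim_{n\to\infty}\ \sup_{\pi\in\Pi}\P\big(A_n^o(\pi)\ge\mu n+x\sigma\sqrt n\big)=1-\Phi(x).
$$
\end{enumerate}
\end{theorem}

Part (ii) says that a decision maker who only wants to reach a given target on the central limit scale gains nothing, in the limit, by departing from the policy that maximizes the mean.

\subsection*{Motivation: History and Connections}

In the off-line problem the whole sample is visible, and the constants have long been known. The longest alternating subsequence is asymptotically normal with mean $2n/3+O(1)$ and variance $8n/45+O(1)$ \citep{Wid,Sta}. The constants are also known for on-line selection of a monotone subsequence \citep{BD,ANS}.

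For on-line alternating selection, \citet{ACSS} solved the discounted problem exactly and found the asymptotically optimal threshold $1-1/\sqrt2$. \citet{AS14} worked out the shape of the finite-horizon thresholds, and they obtained \eqref{eq:oldCLT} by comparing $\pi_n^*$ with a stationary policy. We use their results on the thresholds and their idea of comparison. \citet{AS16} later gave another route to asymptotic normality through an extension of Dobrushin's theorem. To our knowledge, $\sigma^2$ has not been evaluated before, and the large deviations have not been determined.

The spectral method that we use goes back to \citet{Nag}. \citet{KM} used it for sharp large deviations of homogeneous chains, and the passage from an approximate $n$th power to moments and rates is the quasi-power argument of \citet{Hwa}. For inhomogeneous chains there are now general local limit theorems, Berry--Esseen bounds, and expansions; see \citet{DS}, \citet{DH}, \citet{HPW}, and the work cited there. In view of that theory the order in \eqref{eq:BE} is to be expected, but the theory does not evaluate $\sigma^2$ or $I$. Also, the large deviation results of \citet{DS} assume uniform ellipticity, while our kernels have an atom at the current state.

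Theorem \ref{th:universal} is modeled on results for controlled processes with finitely many states, due to \citet{Man} and \citet{MR}, and we borrow Mandl's decomposition of the reward into a martingale and a loss. Here the state space is a continuum, and a careless policy can enter states that take arbitrarily long to leave. In a similar spirit, \citet{AKX} show that a particular heuristic for a stochastic knapsack problem has the same limit law as the optimal policy.

\subsection*{Organization of the Analysis}

Section \ref{se:DP} fixes notation and states the facts about thresholds that we take from the literature. In Section \ref{se:thresholds} we show that the thresholds converge at a geometric rate, and in Section \ref{se:eigen} we solve the eigenvalue problem for the limiting policy. Section \ref{se:gf} joins these two results to show that the generating function of $A_n^o(\pi_n^*)$ behaves like $\Psi(z)\lambda(z)^n$. Sections \ref{se:variance} and \ref{se:inversion} then give Theorems \ref{th:variance} and \ref{th:local}, and Section \ref{se:universal} proves Theorem \ref{th:universal} by a coupling.

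\section{Dynamic Programming Formulation}\label{se:DP}

Only the order of the observations matters, so we take them to be uniform on $[0,1]$. Given a policy, we put $U_i=X_i$ if an even number of selections precede time $i$, and we put $U_i=1-X_i$ otherwise. The parity is $\F_{i-1}$-measurable, so $U_i$ is uniform and independent of $\F_{i-1}$. We set $Y_0=0$, and we let $Y_i=U_i$ if $X_i$ is selected and $Y_i=Y_{i-1}$ if it is not. Apart from ties, which have probability zero, $X_i$ may be selected exactly when $U_i\le1-Y_{i-1}$.

The optimal expected number $v_k(y)$ of selections from state $y$ with $k$ observations to come satisfies $v_0=0$ and $v_k=Bv_{k-1}$, where
\begin{equation}\label{eq:Bellman}
(Bf)(y)=f(y)+\int_0^{1-y}\{1+f(u)-f(y)\}_+\,du .
\end{equation}
The policy $\pi_n^*$ selects $X_i$ if and only if $U_i\le1-g_{n-i+1}(Y_{i-1})$, where
$$
g_k(y)=\inf\{x\in[y,1]:\ v_{k-1}(y)\le1+v_{k-1}(1-x)\}.
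$$
We need three facts from Sections 2--6 of \citet{AS14}.
\begin{enumerate}[(T1)]
\item For $k\ge1$, the function $v_k$ is continuous and strictly decreasing, and $g_k$ is continuous.
\item For $k\ge3$, the equation $v_{k-1}(y)-v_{k-1}(1-y)=1$ has a unique solution $\xi_k$, and $1/6=\xi_3\le\xi_4\le\cdots\le1/3$.
\item If $\xi_\infty=\lim\xi_k$, then $\xi_k\vee y\le g_k(y)\le\xi_\infty\vee y$ for $k\ge3$ and $y\in[0,1]$.
\end{enumerate}
The last of these combines $g_k(y)\ge y$ with their results that $g_k(y)$ increases to $\xi_\infty\vee y$ and that the maximal gap is $\xi_\infty-\xi_k$.

Throughout, $C$ is a constant that may change from line to line, and
$$
b=1/\sqrt2,\qquad\xi=1-b,\qquad g(y)=\xi\vee y,
$$
so $\mu=2\xi$. The stationary policy $\pi_\infty$ selects $X_i$ if and only if $U_i\le1-g(Y_{i-1})$. For complex $z$, we define the operators
\begin{align*}
(T_{k,z}f)(y)&=g_k(y)f(y)+z\int_0^{1-g_k(y)}f(u)\,du,\\
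(T_zf)(y)&=g(y)f(y)+z\int_0^{1-g(y)}f(u)\,du .
\end{align*}
Repeated conditioning on the next observation then gives
\begin{equation}\label{eq:product}
G_n(z):=\E\big[z^{A_n^o(\pi_n^*)}\big]=(T_{n,z}\cdots T_{1,z}1)(0)\quad\text{and}\quad\E\big[z^{A_n^o(\pi_\infty)}\big]=(T_z^n1)(0).
\end{equation}

\section{Geometric Convergence of the Threshold Functions}\label{se:thresholds}

To compare the two products in \eqref{eq:product} up to a constant factor, we need the gaps $g-g_k$ to be summable. We get this by measuring $v_k$ against the continuous function
$$
h(y)=\begin{cases}
0&\text{if }0\le y\le\xi,\\[2pt]
\dfrac12\log\dfrac{y(1-y)}{\xi b}+\dfrac1{2b}-\dfrac1{2(1-y)}&\text{if }\xi\le y\le b,\\[8pt]
1-\dfrac{\mu}{1-y}&\text{if }b\le y<1.
\end{cases}
$$
On $(\xi,b)$ we have $h'(y)=\{2(1-y)^2-1\}/\{2y(1-y)^2\}$, which is the derivative found by \citet{ACSS} with their discount factor set equal to one. Thus $h$ is strictly decreasing on $[\xi,1)$, and $h(b)=-1$. We also record that
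\begin{equation}\label{eq:D}
D(y):=h(y)-h(1-y)=\begin{cases}
\mu/y-1&\text{if }0<y\le\xi,\\[2pt]
\dfrac1{2y}-\dfrac1{2(1-y)}&\text{if }\xi\le y\le b.
\end{cases}
\end{equation}

\begin{lemma}[Average Reward Equation]\label{lm:h}
For all $y\in[0,1)$, we have
\begin{equation}\label{eq:ACOE}
\int_0^{1-g(y)}\{1+h(u)-h(y)\}\,du=\mu\qquad\text{and}\qquad(Bh)(y)=h(y)+\mu .
\end{equation}
\end{lemma}

\begin{proof}
The integral is continuous in $y$ and constant on $[0,\xi]$. For $y\ge b$ it equals $(1-y)\{1-h(y)\}=\mu$. On $(\xi,b)$ its derivative is $D(y)-1-(1-y)h'(y)$, and this vanishes by \eqref{eq:D}. The first identity follows.

If $u\le1-g(y)$, then $u\le b$, so $1+h(u)-h(y)\ge0$. If $1-g(y)<u<1-y$, then $y<\xi$ and $u>b$, so $1+h(u)-h(y)<0$. The integral in \eqref{eq:Bellman} therefore agrees with the one in \eqref{eq:ACOE}.
\end{proof}

The next proof begins with the familiar contraction of the span under value iteration \citep[see][Section 6.6]{Put}.

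\begin{proposition}[Rate of Convergence of the Thresholds]\label{pr:rate}
We have $\xi_\infty=\xi$ and $0\le\xi-\xi_k\le Cb^k$. In particular, for $k\ge3$,
\begin{equation}\label{eq:gk}
0\le g-g_k\le Cb^k\qquad\text{and}\qquad g_k\ge(\xi_k/\xi)\,g .
\end{equation}
\end{proposition}

\begin{proof}
Take $k\ge3$, and consider the Markov kernels $P_k=T_{k,1}$ and $P=T_1$. Since $B$ maximizes over all acceptance sets, we have
$$
v_k=1-g_k+P_kv_{k-1}\ge1-g+Pv_{k-1},
$$
and Lemma \ref{lm:h} similarly gives
$$
h+\mu=1-g+Ph\ge1-g_k+P_kh .
$$
Hence the error $e_k=v_k-h-k\mu$ satisfies
\begin{equation}\label{eq:sandwich}
Pe_{k-1}\le e_k\le P_ke_{k-1}.
\end{equation}

Let $a_k=\min\{\xi_k,\xi\}\ge1/6$ and $J_k=[0,1-a_k]$. By (T2) and (T3), both $g$ and $g_k$ map $J_k$ into $[a_k,1-a_k]$. For $y\in J_k$, the measures $P(y,\cdot)$ and $P_k(y,\cdot)$ are therefore supported on $J_k$, and they dominate Lebesgue measure on $[0,a_k]$. For such $y$, we get from \eqref{eq:sandwich} that
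$$
(1-a_k)\min_{J_k}e_{k-1}\le e_k(y)-\int_0^{a_k}e_{k-1}(u)\,du\le(1-a_k)\max_{J_k}e_{k-1}.
$$
Since $J_{k+1}\subseteq J_k$, the oscillations $\omega_k=\max_{J_k}e_{k-1}-\min_{J_k}e_{k-1}$ satisfy
\begin{equation}\label{eq:osc}
\omega_{k+1}\le(1-a_k)\,\omega_k .
\end{equation}

By \eqref{eq:D}, we have $D(\xi)=1$, and $D$ has slope at most $-1$ on $(0,1/3]$. The points $\xi_k$ and $1-\xi_k$ lie in $J_k$, so (T2) gives
$$
|\xi_k-\xi|\le|D(\xi_k)-1|=|e_{k-1}(\xi_k)-e_{k-1}(1-\xi_k)|\le\omega_k\le(5/6)^{k-3}\omega_3 .
$$
Thus $\xi_k\uparrow\xi$, the gaps $\xi-\xi_k$ are summable, and $a_k=\xi_k$. A second use of \eqref{eq:osc} now gives
$$
\xi-\xi_k\le\omega_k\le\omega_3\prod_{j=3}^{k-1}\{b+(\xi-\xi_j)\}\le Cb^k,
$$
and \eqref{eq:gk} follows from (T3).
\end{proof}

\section{The Principal Eigenvalue for the Policy at Infinity}\label{se:eigen}

The series \eqref{eq:W} is dominated term by term by the series for $(1-|s|)^{-|z|}$, so it is jointly analytic for $z\in\mathbb C$ and $|s|<1$. A comparison of coefficients shows that
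\begin{equation}\label{eq:ODE}
(1-s)\,W_z'(s)=z\,W_z(-s)\qquad\text{and}\qquad W_z(0)=1.
\end{equation}
We will see that this is the eigenvalue equation for $T_z$ after a rescaling, and that \eqref{eq:root} is its boundary condition. First we check that the condition can be met.

\begin{lemma}[Existence of the Root]\label{lm:root}
For each $z>0$, equation \eqref{eq:root} has a smallest root $\tau=\tau(z)$ in $(0,1)$, and $W_z>0$ on $[-\tau,\tau]$. In particular, $\lambda(z)>b$.
\end{lemma}

\begin{proof}
Write $W=W_z$ and $H(s)=(1+s)W(-s)-\sqrt2\,zsW(s)$, so $H(0)=1$. Let $\tau$ be the first zero of $H$ in $(0,1)$, with $\tau=1$ if there is none.

Suppose that $W(-s)$ has a first zero $s_0$ in $(0,\tau)$. By \eqref{eq:ODE}, $W$ increases on $[0,s_0]$, and we get the contradiction $H(s_0)<0$. Hence $W(-s)>0$ and $W(s)\ge1$ for $0\le s<\tau$. The derivative of $s\mapsto W(-s)$ is $-zW(s)/(1+s)$, so we also have $W(-s)\le1$ there. The inequality $H(s)>0$ then has the two consequences
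$$
\sqrt2\,zsW(s)<2\qquad\text{and}\qquad W'(s)=\frac{zW(-s)}{1-s}>\frac{\sqrt2\,z^2s}{1-s^2}\qquad\text{for }0\le s<\tau .
$$
If $\tau=1$, the second would force $W(s)\to\infty$ as $s\uparrow1$, contrary to the first. Thus $\tau<1$, and $H(\tau)=0$ shows that $W(-\tau)>0$ as well.
\end{proof}

\begin{lemma}[A Positive Eigenfunction]\label{lm:eigen}
Let $z>0$, $\lambda=\lambda(z)$, and $b\le c<\min\{1,\lambda\}$. There is a continuous function $\varphi_z$ on $[0,c]$ such that $T_z\varphi_z=\lambda\varphi_z$, $\varphi_z=1$ on $[0,\xi]$, and
\begin{equation}\label{eq:phibounds}
\frac{z(1-c)}{\lambda}\le\varphi_z\le\frac{\lambda-\xi}{\lambda-c}.
\end{equation}
Moreover, $z\mapsto\lambda(z)$ is non-decreasing, $\lambda(1)=1$, and $\xi z\le\lambda(z)\le\max\{1,z\}$.
\end{lemma}

\begin{proof}
The map $s(y)=(2y-1)/(2\lambda-1)$ takes $[\xi,b]$ onto $[-\tau,\tau]$, and we have $s(1-y)=-s(y)$. We define
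$$
V(y)=y\ \text{ on }[0,\xi]\qquad\text{and}\qquad V(y)=\xi\,\frac{W_z(s(y))}{W_z(-\tau)}\ \text{ on }[\xi,b].
$$
Since $(\lambda-y)s'(y)=1-s(y)$, equation \eqref{eq:ODE} becomes
$$
(\lambda-y)V'(y)=zV(1-y)\qquad\text{for }\xi<y\le b.
$$
Since $\lambda-\xi=\xi(1+\tau)/(\sqrt2\,\tau)$, equation \eqref{eq:root} becomes $zV(b)=\lambda-\xi$. It follows that the positive continuous function
$$
\varphi_z(y)=\frac{zV(1-g(y))}{\lambda-g(y)},\qquad0\le y\le c,
$$
equals $1$ on $[0,\xi]$ and equals $V'$ on $[0,b]$. Its numerator is therefore $z\int_0^{1-g(y)}\varphi_z(u)\,du$, and this says that $T_z\varphi_z=\lambda\varphi_z$. Because $V$ increases, we have $1-c\le V(1-g(y))\le V(b)$, which gives \eqref{eq:phibounds}. We also have $\lambda\ge zV(b)\ge\xi z$.

Finally, $T_z$ is a positive operator and $\varphi_z$ lies between two positive constants, so
$$
\lambda(z)=\lim_{n\to\infty}\{(T_z^n1)(0)\}^{1/n}=\lim_{n\to\infty}\big\{\E\big[z^{A_n^o(\pi_\infty)}\big]\big\}^{1/n}.
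$$
The remaining claims follow from this formula and $0\le A_n^o(\pi_\infty)\le n$.
\end{proof}

\section{The Generating Function of $A_n^o(\pi_n^*)$ Is Nearly a Power}\label{se:gf}

The optimal policy can visit states above $b$, so we must work on an interval longer than $[0,b]$. The strict inequality $\lambda(z)>b$ gives us room to do so for every $z>0$.

We fix a compact interval $K=[r_0,r_1]\subset(0,\infty)$. We then choose $c$ and $k_0\ge3$ such that
$$
b<c<\min\{1,\lambda(r_0/2)\}\qquad\text{and}\qquad\xi_{k_0}\ge1-c.
$$
The operators $T_z$ and $T_{k,z}$, $k\ge k_0$, act on the space of continuous complex functions on $[0,c]$ with the supremum norm, and \eqref{eq:gk} gives
\begin{equation}\label{eq:perturb}
\|T_{k,z}-T_z\|\le C(1+|z|)\,b^k\qquad\text{for }k\ge k_0 .
\end{equation}

\begin{proposition}[Approximation by a Power]\label{pr:power}
For each $r>0$, there are a complex disc $\D$ centered at $r$ and a constant $0<\rho<1$ such that $\lambda$ extends to a non-vanishing analytic function on $\D$ and
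\begin{equation}\label{eq:power}
G_n(z)=\lambda(z)^n\{\Psi(z)+O(\rho^n)\}\qquad\text{uniformly for }z\in\D.
\end{equation}
Here $\Psi$ is analytic on $\D$ and $\Psi(r)>0$. The same statement holds for $\E[z^{A_n^o(\pi_\infty)}]$, with another function in place of $\Psi$.
\end{proposition}

\begin{proof}
Take $K$ to contain $r$. For real $z\ge r_0/2$, Lemma \ref{lm:eigen} tells us that
$$
Qf=\frac{T_z(\varphi_zf)}{\lambda(z)\varphi_z}
$$
is a Markov operator on $[0,c]$. Its kernel dominates a fixed positive multiple of Lebesgue measure on $[0,1-c]$. By Doeblin's theorem, $Q^j$ converges in norm at a geometric rate to a projection of rank one. Hence $\lambda(z)$ is an algebraically simple eigenvalue of $T_z$, and the rest of the spectrum lies in a disc of smaller radius.

Such an eigenvalue and its projection persist, and vary analytically, under an analytic perturbation \citep[Chapter VII, Section 1.3]{Kat}. Thus, on a small closed disc $\D$ centered at $r$, there are a non-vanishing analytic eigenvalue $\lambda(z)$ and analytic rank-one projections $\Gamma_z$ such that $S_z=T_z/\lambda(z)$ satisfies
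\begin{equation}\label{eq:gap}
\|S_z^j-\Gamma_z\|\le C\rho^j\qquad\text{for all }j\ge0\text{ and }z\in\D,
\end{equation}
where we may take $b<\rho<1$. For real $z\in\D$ this eigenvalue agrees with \eqref{eq:lambda}, since each is the unique point of the spectrum with maximal modulus.

Now let $f_k$ be the restriction of $\lambda(z)^{-k}T_{k,z}\cdots T_{1,z}1$ to $[0,c]$, and for $k>k_0$ let $q_k=f_k-S_zf_{k-1}$. By \eqref{eq:perturb} we have $\|q_k\|\le Cb^k\|f_{k-1}\|$, and iteration gives
$$
f_n=S_z^{n-k_0}f_{k_0}+\sum_{k=k_0+1}^nS_z^{n-k}q_k .
$$
The powers of $S_z$ are bounded, so $\|f_n\|\le C+C\sum_{k=k_0+1}^nb^k\|f_{k-1}\|$. The discrete Gronwall inequality shows that $\|f_n\|$ is bounded uniformly in $n$ and $z\in\D$, and hence $\|q_k\|\le Cb^k$. If we set $f_\infty=\Gamma_z(f_{k_0}+\sum_{k>k_0}q_k)$, then \eqref{eq:gap} gives
$$
\|f_n-f_\infty\|\le C\Big(\rho^n+\sum_{k=1}^n\rho^{n-k}b^k+\sum_{k>n}b^k\Big)\le C\rho^n .
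$$
This proves \eqref{eq:power} with $\Psi(z)=f_\infty(0)$, which is analytic as a uniform limit of analytic functions.

To see that $\Psi(r)>0$, take $z=r$. By \eqref{eq:gk}, we have $T_{k,r}f\ge(\xi_k/\xi)T_rf$ for all $f\ge0$. Also, $f_{k_0}\ge\lambda(r)^{-k_0}\min\{1,r\}^{k_0}\ge\delta\varphi_r$ for some $\delta>0$. Induction and Proposition \ref{pr:rate} then give
$$
\Psi(r)\ge\delta\prod_{k>k_0}(\xi_k/\xi)>0 .
$$
For $\pi_\infty$, the same proof applies with $g$ in place of each $g_k$.
\end{proof}

Since $\Psi=\lim G_n/\lambda^n$, these local functions fit together into one positive analytic function on $(0,\infty)$, and $\Psi(1)=1$.

We also need to know that $G_n$ is comparatively small away from the positive axis. For this we estimate two consecutive operators at a time, a standard device that is also used by \citet{HPW}. The cancellation here comes from paths that reach the same state with one selection or with two.

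\begin{lemma}[Decay on Circles]\label{lm:circle}
There are constants $C$ and $\kappa>0$, depending only on $K$, such that
$$
|G_n(re^{\ii\theta})|\le C\lambda(r)^ne^{-\kappa n\theta^2}\qquad\text{for all }r\in K,\ |\theta|\le\pi,\text{ and }n\ge1.
$$
\end{lemma}

\begin{proof}
Let $z=re^{\ii\theta}$. We use the norm $\|f\|_r=\max_{[0,c]}|f|/\varphi_r$. By \eqref{eq:phibounds}, it is equivalent to the supremum norm, uniformly for $r\in K$. Two applications of $T_z$ give
$$
(T_z^2f)(y)=g(y)^2f(y)+z\int_0^b\{\alpha(y,u)+z\beta(y,u)\}f(u)\,du,
$$
where
$$
\alpha(y,u)=\{g(y)+g(u)\}\1(u\le1-g(y))\quad\text{and}\quad\beta(y,u)=\int_0^{1-g(y)}\!\!\1(u\le1-g(w))\,dw .
$$
For $y\le c$ and $u\le1-c$, we have $\alpha\ge2\xi$ and $\beta\ge1-c$. For $p,q>0$, we also have
$$
p+q-|p+qe^{\ii\theta}|=\frac{2pq(1-\cos\theta)}{p+q+|p+qe^{\ii\theta}|}\ge\min\{p,q\}\frac{\theta^2}{\pi^2}.
$$
Suppose that $|f|\le\varphi_r$. We use the last bound with $p=\alpha$ and $q=r\beta$ on $[0,1-c]$, where $\varphi_r=1$, and we use the triangle inequality elsewhere. This gives constants $\kappa_1,\kappa>0$, depending only on $K$, such that
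$$
|T_z^2f|\le T_r^2\varphi_r-\kappa_1\theta^2\le\lambda(r)^2(1-2\kappa\theta^2)\varphi_r .
$$
By \eqref{eq:perturb}, we then have
$$
\|T_{k+1,z}T_{k,z}\|_r\le\lambda(r)^2\exp(-2\kappa\theta^2+Cb^k)\qquad\text{for }k\ge k_0.
$$
To finish, group the factors of \eqref{eq:product} with index greater than $k_0$ into consecutive pairs and multiply these bounds. The remaining factors, at most $k_0+1$ in number, affect only the constant.
\end{proof}

\section{The Variance in Closed Form}\label{se:variance}

At $z=1$ the series \eqref{eq:W} collapses to $W_1(s)=1+s$, and the expansion about this point involves only elementary integrals.

\begin{lemma}[The First Two Derivatives]\label{lm:derivatives}
We have $\Lambda'(0)=\mu$, and $\Lambda''(0)$ equals the right side of \eqref{eq:sigma}.
\end{lemma}

\begin{proof}
Let $z=1+\epsilon$ with $\epsilon$ small, and take $0\le s\le1/2$. The ratio $R(s)=W_z(-s)/W_z(s)$ is jointly analytic in $(s,\epsilon)$, and \eqref{eq:ODE} gives the Riccati equation
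$$
R'(s)=-\frac z{1+s}-\frac{zR(s)^2}{1-s},\qquad R(0)=1.
$$
If we write $(1+s)^2R(s)=1-s^2+\Delta(s)$, then $\Delta$ vanishes when $\epsilon=0$ or $s=0$, and
$$
\Delta'(s)=-2\epsilon-\frac{2\epsilon\Delta(s)}{1+s}-\frac{(1+\epsilon)\Delta(s)^2}{(1+s)^2(1-s)}.
$$
Matching powers of $\epsilon$, we find $\Delta(s)=-2s\epsilon+\Delta_2(s)\epsilon^2+O(\epsilon^3)$, where
$$
\Delta_2(s)=\int_0^s\Big\{\frac{4u}{1+u}-\frac{4u^2}{(1+u)^2(1-u)}\Big\}\,du=4s-\frac{2s}{1+s}-\log\frac{1+s}{1-s}.
$$

Set $d=\sqrt2-1$ and $w=2\lambda(z)-1$, so $\tau=d/w$. By Proposition \ref{pr:power}, we have
$$
w=1+w_1\epsilon+w_2\epsilon^2+O(\epsilon^3)\qquad\text{with }w_1=2\lambda'(1)\text{ and }w_2=\lambda''(1).
$$
Equation \eqref{eq:root} says that $1-\tau^2+\Delta(\tau)=\sqrt2\,z\tau(1+\tau)$. After multiplication by $w^2$, this reads
$$
w^2-d^2-2dw\epsilon+\Delta_2(d)\epsilon^2=\sqrt2\,d(1+\epsilon)(w+d)+O(\epsilon^3).
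$$
The coefficients of $\epsilon$ and $\epsilon^2$ give
$$
2w_1-2d=\sqrt2\,dw_1+2d\quad\text{and}\quad2w_2+w_1^2-2dw_1+\Delta_2(d)=\sqrt2\,d(w_1+w_2).
$$
The first equation yields $w_1=4-2\sqrt2$, so $\Lambda'(0)=\lambda'(1)=\mu$. Since we have $\Delta_2(d)=5\sqrt2-6-\log(1+\sqrt2)$, the second yields
$$
\sqrt2\,w_2=\sqrt2\,w_1-w_1^2-\Delta_2(d)=15\sqrt2-22+\log(1+\sqrt2).
$$
Finally, $\mu-\mu^2=3\sqrt2-4$, so
\[
\Lambda''(0)=\lambda''(1)+\mu-\mu^2=11-8\sqrt2+\frac{\log(1+\sqrt2)}{\sqrt2}.\qedhere
\]
\end{proof}

\section{From the Generating Function to the Distribution}\label{se:inversion}

Theorems \ref{th:variance} and \ref{th:local} now follow by Fourier inversion. We begin with the local result, since it supplies the lower bound in \eqref{eq:BE}.

\begin{proof}[Proof of Theorem \ref{th:local}]
By Proposition \ref{pr:power}, $\Lambda$ is analytic in a complex neighborhood of each real $t$, and $\Psi(e^{t+\ii\theta})\ne0$ for small $\theta$. Taking $n$th roots in Lemma \ref{lm:circle}, we get
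$$
\operatorname{Re}\Lambda(t+\ii\theta)\le\Lambda(t)-\kappa\theta^2
$$
for such $\theta$, so $\Lambda''(t)\ge2\kappa>0$. By Lemmas \ref{lm:root} and \ref{lm:eigen}, $\Lambda(t)$ is bounded for $t\le0$ and $\Lambda(t)-t$ is bounded for $t\ge0$. Hence $\Lambda'$ increases from $0$ to $1$, and $t_x$ is well defined.

When $x=m/n$ ranges over a compact subset of $(0,1)$, the point $t=t_x$ stays in a compact interval. Finitely many of the discs of Proposition \ref{pr:power} cover the corresponding values of $e^t$, so the estimates below are uniform. Cauchy's formula gives
$$
\P\big(A_n^o(\pi_n^*)=m\big)=\frac{e^{-nI(x)}}{2\pi}\int_{-\pi}^\pi\frac{G_n(e^{t+\ii\theta})}{\lambda(e^t)^n}\,e^{-\ii m\theta}\,d\theta .
$$
By Lemma \ref{lm:circle}, the range $|\theta|>n^{-2/5}$ contributes $O(\exp(-\kappa n^{1/5}))$ to the integral. On the remaining range we use \eqref{eq:power}, Taylor's formula, and $n\Lambda'(t)=m$ to write the integrand as
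$$
e^{-n\Lambda''(t)\theta^2/2}\big\{\Psi(e^t)+\alpha_1\theta+\alpha_3n\theta^3+O(\theta^2+n\theta^4+n^2\theta^6+\rho^n)\big\},
$$
where $\alpha_1$ and $\alpha_3$ depend only on $t$. The odd terms integrate to zero, so the integral equals
$$
\sqrt{\frac{2\pi}{n\Lambda''(t)}}\,\big\{\Psi(e^t)+O(1/n)\big\}.
$$
Since $\Psi$ is positive and continuous, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:variance}]
Let $\sigma^2=\Lambda''(0)$, which has the value \eqref{eq:sigma} by Lemma \ref{lm:derivatives}. Since $\Psi(1)=1$, we get from \eqref{eq:power} that
$$
\log G_n(e^t)=n\Lambda(t)+\log\Psi(e^t)+O(\rho^n)
$$
for large $n$, uniformly in a complex neighborhood of $t=0$. Cauchy's estimates allow us to differentiate at $0$, and the first two derivatives give the formulas for the mean and the variance.

The analytic functions $G_n/\lambda^n$ are uniformly bounded near $z=1$ and equal $1$ there, so at $z=e^{\ii\theta}$ they are $1+O(|\theta|)$, uniformly in $n$. We also have $\Lambda(\ii\theta)=\ii\mu\theta-\sigma^2\theta^2/2+O(|\theta|^3)$. Hence there is a $\delta>0$ such that
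$$
\big|e^{-\ii\mu n\theta}G_n(e^{\ii\theta})-e^{-n\sigma^2\theta^2/2}\big|\le C(|\theta|+n|\theta|^3)\,e^{-n\sigma^2\theta^2/4}\qquad\text{for }|\theta|\le\delta .
$$
Esseen's smoothing inequality \citep[Section XVI.3]{Fel} then bounds the supremum in \eqref{eq:BE} by
$$
C\int_{-\delta}^\delta(1+n\theta^2)\,e^{-n\sigma^2\theta^2/4}\,d\theta+\frac C{\delta\sigma\sqrt n}=O(n^{-1/2}).
$$
In particular, $\Lambda''(0)$ is the constant in \eqref{eq:oldCLT}.

For the lower bound, note that $I(\mu)=I'(\mu)=0$. By Theorem \ref{th:local}, the atom of $A_n^o(\pi_n^*)$ at $\lfloor\mu n\rfloor$ is then asymptotic to $(2\pi\sigma^2n)^{-1/2}$. Since $\Phi$ is continuous, the supremum in \eqref{eq:BE} is at least half of the largest atom.
\end{proof}

The upper bound used only Proposition \ref{pr:power} and Lemma \ref{lm:derivatives}, so it also gives
\begin{equation}\label{eq:CLTinfty}
\frac{A_n^o(\pi_\infty)-\mu n}{\sqrt n}\Longrightarrow N(0,\sigma^2).
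\end{equation}

\section{No Policy Beats $\pi_n^*$ on the Scale $\sqrt n$}\label{se:universal}

An arbitrary policy may visit states near $1$, where $h$ is unbounded, so we truncate. We set $\bar h(y)=h(\min\{y,b\})\in[-1,0]$ and
$$
\gamma(y,u)=1+\bar h(u)-\bar h(y)\in[0,2].
$$
We then have
\begin{equation}\label{eq:gamma}
\int_0^{1-y}\gamma(y,u)\,du=\mu-2(y-b)_+\qquad\text{for all }y\in[0,1].
\end{equation}
For $y\ge b$ this holds because the integrand equals $2$. For $y\le b$ it is Lemma \ref{lm:h}, since $\gamma(y,u)=0$ when $y\le\xi$ and $u\ge b$.

Now fix $\pi\in\Pi$, and let $\eta_i$ be the indicator that $\pi$ selects $X_i$. We define
\begin{align*}
\zeta(y,u)&=\gamma(y,u)\1(u\le1-y)+2(y-b)_+-\mu,\\
\ell_i&=\gamma(Y_{i-1},U_i)\{\1(U_i\le1-Y_{i-1})-\eta_i\}+2(Y_{i-1}-b)_+,
\end{align*}
and we set $M_j=\sum_{i\le j}\zeta(Y_{i-1},U_i)$ and $L_j=\sum_{i\le j}\ell_i$. By \eqref{eq:gamma}, we have $|\zeta|\le2$, and $M_j$ is a martingale with mean zero. The \emph{losses} $\ell_i$ satisfy $0\le\ell_i\le3$. When we sum the identity $\eta_i\gamma(Y_{i-1},U_i)=\eta_i+\bar h(Y_i)-\bar h(Y_{i-1})$, we obtain
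\begin{equation}\label{eq:decomp}
A_n^o(\pi)=\mu n+M_n-L_n-\bar h(Y_n).
\end{equation}

Next, we run the threshold rule $g$ on the same variables $U_1,U_2,\ldots$, and we denote its state, martingale, and number of selections by $Y_i'$, $M_i'$, and $A_i'$. Whatever $\pi$ may be, $A_n'$ has the law of $A_n^o(\pi_\infty)$. The threshold rule keeps $Y_i'\le b$, and it rejects a feasible value only when $\gamma=0$, so its losses vanish. Thus \eqref{eq:decomp} gives
\begin{equation}\label{eq:compare}
\big|A_n^o(\pi)-A_n'+L_n-(M_n-M_n')\big|\le1 .
\end{equation}
The next lemma says that the two martingales stay close until $\pi$ has lost too much to recover.

\begin{lemma}[Uniform $L^2$-Estimate]\label{lm:coupling}
Let $\nu$ be the first $i\le n$ with $L_i>n^{3/4}$, with $\nu=\infty$ if there is none. Then
$$
\sup_{\pi\in\Pi}\E\big[(M_{\nu\wedge n}-M'_{\nu\wedge n})^2\big]=o(n)\qquad\text{as }n\to\infty .
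$$
\end{lemma}

\begin{proof}
Let $p_i=\P(Y_i\ne Y_i',\,\nu>i)$, so $p_0=0$. The $i$th increments of $M$ and $M'$ agree when $Y_{i-1}=Y_{i-1}'$, so orthogonality of martingale increments gives
\begin{equation}\label{eq:L2}
\E\big[(M_{\nu\wedge n}-M'_{\nu\wedge n})^2\big]\le16\sum_{i=1}^{n-1}p_i .
\end{equation}
Consider the events
$$
N_i=\{Y_{i-1}>3/4\}\cup\big\{\eta_i\ne\1(U_i\le1-g(Y_{i-1}))\big\}.
$$
Outside of $N_i$, we have $Y_i=Y_i'$ if $Y_{i-1}=Y_{i-1}'$. Outside of $N_i$, we also have $Y_i=Y_i'$ if $U_i\le1/4$, since both rules then make a selection. As $U_i$ is independent of $\F_{i-1}$, it follows that
\begin{equation}\label{eq:recouple}
p_i\le\tfrac34\,p_{i-1}+\P(N_i,\,\nu>i).
\end{equation}

Fix $0<\epsilon<1/4$ and $i<n$. If $N_i$ occurs and $|U_i-b|>\epsilon$, there are three possibilities.
\begin{enumerate}[(a)]
\item We have $Y_{i-1}>3/4$. Then $\ell_i\ge2(3/4-b)>0$.
\item The policy rejects although $U_i\le1-g(Y_{i-1})$. Then $U_i<b-\epsilon$, and so $\ell_i\ge1+h(b-\epsilon)>0$.
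\item The policy selects although $U_i>1-g(Y_{i-1})$. Feasibility forces $Y_{i-1}<\xi$, so $Y_i=U_i>b+\epsilon$ and $\ell_{i+1}\ge2\epsilon$.
\end{enumerate}
In each case $\ell_i+\ell_{i+1}\ge\delta$, where $\delta>0$ depends only on $\epsilon$. Hence
$$
\P(N_i,\,\nu>i)\le2\epsilon+\delta^{-1}\E\big[(\ell_i+\ell_{i+1})\1(\nu>i)\big].
$$
We have $\sum_{i<n}(\ell_i+\ell_{i+1})\1(\nu>i)\le2L_{\nu\wedge n}\le2(n^{3/4}+3)$, so summing \eqref{eq:recouple} gives
$$
\sum_{i=1}^{n-1}p_i\le4\sum_{i=1}^{n-1}\P(N_i,\,\nu>i)\le8\epsilon n+8\delta^{-1}(n^{3/4}+3).
$$
This bound does not depend on $\pi$, and $\epsilon$ is arbitrary, so the lemma follows from \eqref{eq:L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:universal}]
Under the hypothesis of (i), taking expectations in \eqref{eq:decomp} gives $\E[L_n]=o(\sqrt n)$. Hence $L_n/\sqrt n\to0$ in probability and $\P(\nu\le n)\to0$. By Lemma \ref{lm:coupling} and \eqref{eq:compare}, we see that $(A_n^o(\pi_n)-A_n')/\sqrt n\to0$ in probability, and the normal limit follows from \eqref{eq:CLTinfty}.

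To see that $O(\sqrt n)$ does not suffice, consider the policy that rejects $X_1$, also rejects the next $\lfloor\sqrt n\rfloor$ values if $X_1>1/2$, and then acts optimally. Its mean is $\mu n+O(\sqrt n)$. Its limit law is the equal mixture of $N(0,\sigma^2)$ and $N(-\mu,\sigma^2)$, which is not normal.

For (ii), fix $\epsilon>0$ and apply \eqref{eq:compare} separately on $\{\nu>n\}$ and $\{\nu\le n\}$. This gives
$$
\P\big(A_n^o(\pi)>A_n'+\epsilon\sqrt n+1\big)\le\P\big(M_{\nu\wedge n}-M'_{\nu\wedge n}>\epsilon\sqrt n\big)+\P\big(M_n-M_n'>n^{3/4}\big).
$$
By Lemma \ref{lm:coupling}, the first term on the right tends to zero uniformly in $\pi$. By Chebyshev's inequality, the second is at most $16n^{-1/2}$. From \eqref{eq:CLTinfty}, we then get
$$
\limsup_{n\to\infty}\ \sup_{\pi\in\Pi}\P\big(A_n^o(\pi)\ge\mu n+x\sigma\sqrt n\big)\le1-\Phi(x-\epsilon/\sigma),
$$
and we may let $\epsilon\downarrow0$. The choice $\pi=\pi_n^*$ gives the matching lower bound.
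\end{proof}

\section{Some Perspective}

Two features of the problem did most of the work. The first is the geometric convergence of the thresholds, which confines the effect of the finite horizon to the factor $\Psi$. The second is the reflection $y\mapsto1-y$, which reduces the eigenvalue problem to the single equation \eqref{eq:ODE}. The first rests on a common minorization and should be available in many Markov decision problems. The second is special to alternation, and it is the source of the closed form.

The inequality $\lambda(z)>b$ explains why one formula covers every rate in $(0,1)$. The largest probability with which $\pi_\infty$ can remain in a state is $b$, so waiting in one unfavorable state contributes at most about $b^n$ to the generating function. Lemma \ref{lm:root} shows that this never dominates, however small $z$ may be.

Some questions remain. The function $\Psi$ is given here by a geometrically convergent series, and we have no closed form for it or for the constants $c_1$ and $c_2$ that it determines. We have also not found the rate of convergence in part (ii) of Theorem \ref{th:universal}, which would measure how much a decision maker can gain from knowing the target in advance.

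\end{document}
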